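\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Err}{\mathcal E}

\title{Recurrence and optimal rates of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griesmer constructed a set of integers all of whose translates are sets of recurrence and sets of rigidity for weak mixing systems. We determine exactly how fast the rigidity can be. For a nonincreasing function $\rho$, there is such a set with $\mu(D\triangle T^sD)=O(\rho(|s|))$ for a dense family of sets $D$ if and only if
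\[
\sum_{n\geq 2}\frac1{n\log n}\exp\Bigl(-\frac{C}{\rho(n)^2\log n}\Bigr)=\infty\quad\text{for all }C>0.
\]
The critical rate is therefore $(\log |s|\,\log\log\log |s|)^{-1/2}$. We also find the critical rate for Fourier coefficients of measures, which is $\log\log|s|/\log|s|$, and the critical rate at the $n$th element of the set, which is $1/\log n$. The last result yields a sharp form of Forrest's theorem that recurrence does not imply strong recurrence.
\end{abstract}

\maketitle

\section{Motivation}

Following \cite{GrSep}, we call $S\subseteq\Z$ \emph{measure expanding} if all of its translates are sets of recurrence; Section \ref{secResults} has the definitions. This property is in tension with rigidity. If $T^s$ converges to the identity along $S$ and $D\cap TD=\varnothing$, then $\mu(D\cap T^{s+1}D)$ tends to $0$ along $S$. If these numbers are summable, the Borel--Cantelli lemma shows that $S$ is not measure expanding. Griesmer proved that the two properties can nevertheless coexist.

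\begin{theorem}[\cite{Gr}, Theorem 2.1]\label{thmGriesmer}
For some measure expanding set $S\subseteq\Z$, each translate $S+m$ is a set of rigidity for a nontrivial weak mixing system.
\end{theorem}

Theorem \ref{thmGriesmer} has been extended to other countable abelian groups \cite{Ack,Cherry,GrSep}, and $S$ can be found inside any given measure expanding set \cite{GrSep}. It implies Forrest's theorem \cite{Forrest} that $\mu(D\cap T^sD)$ can tend to $0$ along a set of recurrence, with $\mu(D)>0$. All of these results are qualitative, and they leave two questions open.

\begin{question}\label{qRigid}
How quickly can $\mu(D\triangle T^sD)$ tend to $0$ along a measure expanding set?
\end{question}

\begin{question}\label{qForrest}
How quickly can $\mu(D\cap T^sD)$ tend to $0$ along a set of recurrence?
\end{question}

Our main result, Theorem \ref{thmMain}, answers Question \ref{qRigid} with a necessary and sufficient condition on the rate. Every rate that is possible for a single set $D$ in a single system can be achieved in Theorem \ref{thmGriesmer}, for all translates at once. Theorems \ref{thmFourier} and \ref{thmIndex} do the same for two other natural ways of measuring speed. Corollary \ref{corForrest} answers Question \ref{qForrest} in terms of the position of $s$ in the set. We do not determine the threshold for Question \ref{qForrest} in terms of $|s|$.

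\section{Recurrence and rates of rigidity}\label{secResults}

A \emph{system} $(X,\mu,T)$ is an invertible measure preserving transformation of a probability space. All subsets of $X$ are assumed measurable. We write $\T=\mathbb R/\Z$ and $e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to the nearest integer. Logarithms are natural unless a base is shown.

\subsection{Definitions}
A \emph{rate} is a nonincreasing function $\rho:[0,\infty)\to(0,1]$. We say that $S\subseteq\Z$ is a

\begin{enumerate}
\item[$\bullet$] \emph{set of $\delta$-recurrence} if, in every system, each $D$ with $\mu(D)>\delta$ satisfies $\mu(D\cap T^sD)>0$ for some $s\in S$.
\smallskip
\item[$\bullet$] \emph{set of recurrence} if it is a set of $\delta$-recurrence for all $\delta>0$.
\smallskip
\item[$\bullet$] \emph{set of rigidity for $(X,\mu,T)$} if $S$ is infinite and, for every $D$, we have $\mu(D\triangle T^sD)\to0$ as $|s|\to\infty$ in $S$.
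\smallskip
\item[$\bullet$] \emph{WM set of rigidity with rate $\rho$} if it is a set of rigidity for a nontrivial weak mixing system in which the sets $D$ satisfying
\begin{equation}\label{eqRate}
\mu(D\triangle T^sD)=O(\rho(|s|)),\qquad s\in S,
\end{equation}
are dense for the metric $\mu(D\triangle D')$.
\end{enumerate}
The implied constant in \eqref{eqRate} may depend on $D$. When $\rho$ tends to $0$, the Rohlin lemma and the Baire category theorem show that \eqref{eqRate} cannot hold for all $D$, which is why we ask for a dense family.

\subsection{Results}
The case $\rho\equiv1$ of our main theorem is Theorem \ref{thmGriesmer}.

\begin{theorem}\label{thmMain}
For a rate $\rho$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a set $S\subseteq\Z$ each of whose translates is a set of recurrence and a WM set of rigidity with rate $\rho$.
\item[(ii)] There are a measure expanding set $S$, a system, and a set $D$ with $\mu(D\triangle TD)>0$ satisfying \eqref{eqRate}.
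\item[(iii)] For every $C>0$,
\[
\sum_{n\geq2}\frac1{n\log n}\exp\Bigl(-\frac C{\rho(n)^2\log n}\Bigr)=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corCritical}
Write a rate, for large $n$, in the form
\[
\rho(n)=\frac{\omega(n)}{\sqrt{\log n\,\log\log\log n}}.
\]
If $\omega(n)\to\infty$, however slowly, then \textup{(i)} of Theorem \ref{thmMain} holds. If $\omega$ is bounded, then even \textup{(ii)} fails.
\end{corollary}

WM sets of rigidity are exactly the infinite sets along which the Fourier coefficients of some continuous probability measure on $\T$ tend to $1$; see \cite{BJLR}. The threshold for this convergence is different.

\begin{theorem}\label{thmFourier}
For a rate $\rho$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a measure expanding set $S$ such that for each $m\in\Z$, some continuous probability measure $\sigma_m$ on $\T$ satisfies
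\[
\int|e(s\theta)-1|^2\,d\sigma_m(\theta)=o(\rho(|s|))\quad\text{as $|s|\to\infty$ in }S+m.
\]
\item[(ii)] There are a measure expanding set $S$ and a probability measure $\sigma\neq\delta_0$ on $\T$ with $\int|e(s\theta)-1|^2\,d\sigma(\theta)=O(\rho(|s|))$ for $s\in S$.
\item[(iii)] $\limsup_{n\to\infty}\rho(n)\log n/\log\log n=\infty$.
\end{enumerate}
\end{theorem}

If the rate is a function of the position of $s$ in $S$, then sets and $L^2$ functions have the same threshold.

\begin{theorem}\label{thmIndex}
For a rate $\rho$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a measure expanding set $S=\{s_1<s_2<\cdots\}\subseteq\mathbb N$ such that each $S+m$ is a set of rigidity for a nontrivial weak mixing system in which the sets $D$ with $\mu(D\triangle T^{s_n+m}D)=O(\rho(n))$ are dense.
\item[(ii)] There are a measure expanding set $\{s_n:n\in\mathbb N\}$, a system, and a real $g\in L^2(\mu)$ with $g\circ T\neq g$ and $\|g\circ T^{s_n}-g\|_2^2=O(\rho(n))$.
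\item[(iii)] $\limsup_{n\to\infty}\rho(n)\log n=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Strong recurrence}
Part (b) of the next corollary is a quantitative form of Forrest's theorem and of \cite[Corollary 2.3]{Gr}. The elementary part (a) shows that it is best possible.

\begin{corollary}\label{corForrest}
\textup{(a)} Suppose $(s_n)$ enumerates a set of recurrence not containing $0$. In every system, if $\mu(D)>0$ and $c>0$, then $\mu(D\cap T^{s_n}D)>n^{-c}$ for infinitely many $n$.

\textup{(b)} Let $c_n>0$ tend to $0$. There is a measure expanding set $\{s_1<s_2<\cdots\}$ with the following property. For all $m\in\Z$ and $\varepsilon>0$, some weak mixing system has a set $D$ with $\mu(D)>\frac12-\varepsilon$ and
\[
\mu(D\cap T^{s_n+m}D)\leq n^{-c_n}\quad\text{for all large }n.
\]
\end{corollary}

\subsection{Outline of the article}
Section \ref{secBlocks} reduces the existence statements to Proposition \ref{propBlocks}, which concerns finite sets. The corollaries are proved in Section \ref{secCor}, and Section \ref{secEarlier} describes the sources of our methods. Section \ref{secMC} shows that faster rates are impossible. Sections \ref{secPoly} and \ref{secProofBlocks} prove Proposition \ref{propBlocks}. Section \ref{secRec} contains two elementary lemmas used throughout.

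\section{Blocks, Proof of Theorems \ref{thmMain}, \ref{thmFourier}, and \ref{thmIndex}}\label{secBlocks}

We use condition (iii) of Theorem \ref{thmMain} in a condensed form. Put $a_k:=2^{k/2}\rho(\exp 2^k)$. For $\exp2^k\leq n<\exp2^{k+1}$ we have $a_{k+1}^2/2\leq\rho(n)^2\log n\leq2a_k^2$, and the sum of $1/(n\log n)$ over this range tends to $\log2$. So (iii) is equivalent to
\begin{equation}\label{eqSeries}
\sum_k\exp(-C/a_k^2)=\infty\quad\text{for all }C>0.
\end{equation}

\subsection{Blocks}
A random variable $\theta$ is \emph{rational} if it takes finitely many values, and these values and their probabilities are rational. It \emph{has denominator $N$} if $N\theta$ is always an integer.

Let $H\geq2$ be an integer and $0<\kappa<\frac12$. An \emph{$(H,\kappa)$-block} consists of a finite set $F$ of $\kappa$-recurrence and, for each integer $c$ with $|c|\leq1/\kappa$, a rational random variable $\theta_c$ satisfying $|\theta_c-1/H|\leq\kappa$. Its \emph{errors} are
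\[
\Err_p(f):=\max_{|c|\leq1/\kappa}\E\|(f+c)\theta_c\|^p,\qquad f\in F,\quad p=1,2.
\]

\begin{proposition}\label{propBlocks}
Let $\rho$ be a rate, $H\geq2$, and $0<\kappa<\frac12$.
\begin{enumerate}
\item[(a)] If \eqref{eqSeries} holds, there is an $(H,\kappa)$-block with $\Err_1(f)\leq\kappa\rho(|f|+1/\kappa)$ for all $f\in F$.
\item[(b)] If $\limsup\rho(n)\log n/\log\log n=\infty$, there is an $(H,\kappa)$-block with $\Err_2(f)\leq\kappa\rho(|f|+1/\kappa)$ for all $f\in F$.
\item[(c)] If $\limsup\rho(n)\log n=\infty$, there is an $(H,\kappa)$-block with $\min F>1/\kappa$ and $\Err_1(f)\leq\kappa\rho(|F|+1/\kappa)$ for all $f\in F$.
\end{enumerate}
\end{proposition}

We prove this in Section \ref{secProofBlocks}.

\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorems \ref{thmMain}, \ref{thmFourier}, and \ref{thmIndex}]
In each theorem (i) clearly implies (ii), and Section \ref{secMC} shows that (ii) implies (iii). We assume (iii) and prove (i). We refer to the three theorems as cases (a), (b), (c), and use the matching part of Proposition \ref{propBlocks}.

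\smallskip
\emph{Step 1: the set.} Let $(m_k)_{k\geq1}$ list every integer infinitely often. Start with $H_1=2$ and $L_0=1$. Given $H_k$ and $L_{k-1}$, choose $\kappa_k>0$ so that
\begin{equation}\label{eqKappa}
1/\kappa_k\geq k+|m_k|+L_{k-1},\qquad H_k^2\kappa_k\leq2^{-k}\rho(L_{k-1})/L_{k-1}.
\end{equation}
Take an $(H_k,\kappa_k)$-block $(F_k,(\theta_{k,c})_c)$ from the proposition, and put
\[
S_k=F_k-m_k,\qquad L_k=k+\max\{|s|:s\in S_1\cup\dots\cup S_k\}.
\]
Let $P_k$ be a multiple of $H_k$ which is a denominator for every $\theta_{k,c}$, and let $J_k$ be a common denominator of all their probabilities. Choose a multiple $W_k$ of $P_k$ with
\[
1/W_k\leq\min\bigl(\kappa_k,\,2^{-k}\rho(L_k)/L_k\bigr),
\]
and put $H_{k+1}=J_kP_kW_k$.

Let $S=\bigcup_kS_k$. Since $S+m_k\supseteq F_k$ and $\kappa_k\to0$, the set $S$ is measure expanding. With $\eta_k:=\sum_{j\geq k}2H_j\kappa_j$, the choice \eqref{eqKappa} gives
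\begin{equation}\label{eqEta}
H_k\eta_k\leq2^{2-k},\qquad L_k\eta_{k+1}\leq2^{-k}\rho(L_k).
\end{equation}
In case (c) we have $\min S_k>L_{k-1}$. Hence $S\subseteq\mathbb N$, and if $s_n\in S_k$ in the increasing enumeration of $S$, then $n\leq L_k$ and $n\leq|F_k|+1/\kappa_k$.

Now fix $m$. From here on we consider only $k\geq k_0:=|m|+2$, and we write $\theta_k$ for $\theta_{k,m-m_k}$. Put $r(s)=\rho(|s+m|)$ in cases (a) and (b), and $r(s_n)=\rho(n)$ in case (c). Let $p=2$ in case (b) and $p=1$ otherwise. For $s\in S_k$ we then have
\begin{equation}\label{eqTarget}
|s+m|\leq L_k,\qquad \rho(L_k)\leq r(s),\qquad H_k^p\,\E\|(s+m)\theta_k\|^p\leq2^{-k}r(s).
\end{equation}

\smallskip
\emph{Step 2: the systems, in cases (a) and (c).} Give each $\Z/H_k\Z$ the uniform measure. Cut $\{0,\dots,H_{k+1}-1\}$ into $J_kP_k$ intervals of length $W_k$. Label them by pairs $(\theta,t)$ so that, for a random interval, $\theta$ is distributed as $\theta_k$, while $t$ is independent of $\theta$ and uniform on $P_k^{-1}\Z/\Z$. Define $\pi_k:\Z/H_{k+1}\Z\to\Z/H_k\Z$ by
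\[
\pi_k(x)=\lfloor H_k(x\theta+t)\rfloor \bmod H_k,
\]
where $(\theta,t)$ labels the interval containing $x$.

Conditionally on $\theta$ and on $x\bmod W_k$, the point $y=x\theta+t$ is uniform on $P_k^{-1}\Z/\Z$. So $\pi_k$ preserves measure. Also, adding $v\in P_k^{-1}\Z$ to $y$ changes $\lfloor H_ky\rfloor\bmod H_k$ with probability at most $H_k\|v\|$. The points $x$ and $x+n$ lie in different intervals with probability at most $|n|/W_k$. Therefore, for all integers $n$ and $a$,
\begin{equation}\label{eqPi}
\Prob\bigl(\pi_k(x+n)\neq\pi_k(x)+a\bigr)\leq|n|/W_k+H_k\,\E\|n\theta_k-a/H_k\|.
\end{equation}
When $n=a=\pm1$, the right side is at most $2H_k\kappa_k$.

Let $X=\{(x_k)_{k\geq k_0}:\pi_k(x_{k+1})=x_k\text{ for all }k\}$, and let $\mu$ be the measure under which each $x_k$ is uniform. This measure is nonatomic. By Borel--Cantelli, for almost every $x$ there is a unique point $Tx\in X$ with $(Tx)_k=x_k+1$ for all large $k$. The same construction with $-1$ gives an inverse. We have $(Tx)_k=x_k+1$ outside a set of measure $\eta_k$. So the law of $(Tx)_k$, and hence of every earlier coordinate of $Tx$, is within $\eta_k$ of uniform in total variation. Letting $k\to\infty$ shows that $T$ preserves $\mu$. It follows that
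\begin{equation}\label{eqPower}
\mu\{x:(T^nx)_k\neq x_k+n\}\leq|n|\eta_k.
\end{equation}

To see that $T$ is ergodic, let $g$ be invariant with $|g|\leq1$, and let $g_k$ be its conditional expectation given $x_k$. By \eqref{eqPower}, the average of $g_k\circ T^n$ over $0\leq n<H_k$ is within $2H_k\eta_k$ of $\int g\,d\mu$ in $L^1$. It is also within $\|g-g_k\|_1$ of $g$. Both bounds tend to $0$, so $g$ is constant.

For $s\in S_k$, combine \eqref{eqPower} at level $k+1$ with the case $n=s+m$, $a=0$ of \eqref{eqPi}. Using \eqref{eqEta} and \eqref{eqTarget}, we get
\begin{align*}
\mu\{x:(T^{s+m}x)_k\neq x_k\}&\leq L_k\eta_{k+1}+L_k/W_k+H_k\,\E\|(s+m)\theta_k\|\\
&\leq3\cdot2^{-k}r(s).
\end{align*}
Thus every set $D$ depending on finitely many coordinates satisfies $\mu(D\triangle T^{s+m}D)=o(r(s))$. Such sets are dense, so $S+m$ is a set of rigidity with the required rate. If $e(\alpha)$ is an eigenvalue of $T$, rigidity forces $\|(s+m)\alpha\|\to0$ along $S$, and Lemma \ref{lemCofinite} gives $\alpha\in\Z$. As $T$ is ergodic, it is weak mixing.

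\smallskip
\emph{Step 3: the measures, in case (b).} Take the $\theta_k$ to be independent. We define random points $\alpha_k\in H_k^{-1}\Z/\Z$, starting with $\alpha_{k_0}=\frac12$. If $\alpha_k=a/H_k$ with $0\leq a<H_k$, let $\alpha_{k+1}=a\theta_k\bmod1$. Then $\|\alpha_{k+1}-\alpha_k\|\leq H_k\kappa_k$, so $\alpha_k$ converges to a point $\alpha$ with $\|\alpha-\alpha_k\|\leq\eta_k/2$. In particular $\|\alpha-\frac12\|\leq\frac14$. Let $\sigma_m$ be the law of $\alpha$. For $s\in S_k$,
\[
\|(s+m)\alpha\|\leq H_k\|(s+m)\theta_k\|+L_k\eta_{k+1},
\]
so \eqref{eqEta} and \eqref{eqTarget} give $\E\|(s+m)\alpha\|^2\leq4\cdot2^{-k}r(s)$. This is the required estimate. An atom $\alpha'$ of $\sigma_m$ would satisfy $\|(s+m)\alpha'\|\to0$ along $S$, so $\alpha'=0$ by Lemma \ref{lemCofinite}. But $0$ is outside the support of $\sigma_m$, so $\sigma_m$ is continuous.
\end{proof}

\section{Proofs of Corollaries}\label{secCor}

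\begin{proof}[Proof of Corollary \ref{corCritical}]
The $n$th term of the series in Theorem \ref{thmMain} is $(n\log n)^{-1}(\log\log n)^{-C/\omega(n)^2}$. If $\omega\to\infty$, the series diverges for every $C$. If $\omega$ is bounded, it converges for large $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corForrest}]
(a) Suppose not. Passing to a cartesian power of the system and of $D$, we may assume $\sum_n\mu(D\cap T^{s_n}D)<\infty$. For large $n_0$, the set $D\setminus\bigcup_{n\geq n_0}T^{s_n}D$ has positive measure and does not return to itself at any $s_n$ with $n\geq n_0$. Removing finitely many nonzero elements does not destroy recurrence (see Section \ref{secRec}), so we have a contradiction.

(b) We may assume that $c_n$ is nonincreasing. Let $\rho(n)$ be the minimum of $1$ and the numbers $c_j^{-1/2}/\log j$ for $2\leq j\leq n$. Then $\rho(n)\log n\to\infty$ and $c_n\rho(n)\log n\to0$. Take $(s_n)$ from Theorem \ref{thmIndex} (i), and consider the weak mixing system belonging to the translate by $m-1$.

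By the Rohlin lemma, the dense family in this system contains sets $D_0$ with $\mu(D_0)$ arbitrarily close to $\frac12$ and $\mu(D_0\cap TD_0)$ arbitrarily small. Normalizing $1_{D_0}-\mu(D_0)$, we obtain a function $g$ with mean $0$ and norm $1$ such that $\|g\circ T+g\|_2$ is as small as we like, and
\[
\|g\circ T^{s_n+m-1}-g\|_2^2\leq C\rho(n)\quad\text{for some }C.
\]
Let $(Z_j)$ be the stationary centered Gaussian process with covariance $\langle g\circ T^j,g\rangle$. Its spectral measure is continuous, so its shift is weak mixing \cite[Chapter 14]{CFS}. Let $D=\{Z_0>t,\ Z_1<-t\}$. Choosing first $t>0$ and then $\|g\circ T+g\|_2$ small makes the measure of $D$ exceed $\frac12-\varepsilon$. A return to $D$ at time $s_n+m$ forces $Z_{s_n+m}-Z_1>2t$. This event has probability at most $\exp(-2t^2/(C\rho(n)))$, which is less than $n^{-c_n}$ for large $n$.
\end{proof}

\section{Relation to earlier work}\label{secEarlier}

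The first rigidity sequence that is not rigid for any irrational rotation is due to Fayad and Kanigowski \cite{FaKa}; see \cite{BGM} for Bohr dense examples and \cite{KSZ} for a connection with whirly transformations. That rapid rigidity produces non-recurrent translates is a theme of \cite{BJLR} and \cite{Grivaux}. Gaussian processes are used to obstruct other recurrence properties in \cite{Far}.

As in \cite{Forrest} and \cite{Gr}, our sets of recurrence come from Hamming balls. In \cite{Gr} the balls are transferred to $\Z$ through a Kronecker set, which gives no control of the integers produced. We replace this step by explicit digit expansions, thin the balls by sampling, and then use one scale for each surviving element. The systems of Section \ref{secBlocks} are built by periodic approximation, in the manner of Katok and Stepin \cite{KS}.

The positivity criterion in Section \ref{secPoly} goes back to Kamae and Mend\`es France \cite{KMF}. The polynomials in Lemma \ref{lemCheb} are known from complexity theory \cite{NS,KLS,BCWZ}, and our proof of part (b) follows Sherstov \cite{Sher}. The sampling argument is standard; see \cite{BS}.

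The idea in Section \ref{secMC} of following the maximum of a Gaussian process over growing neighborhoods comes from the structure theorem of Arora, Rao, and Vazirani \cite{ARV}, as sharpened by Lee \cite{Lee} and presented by Rothvoss \cite{Roth}. The bound $1/\log n$ is analogous to the rounding argument of Karger, Motwani, and Sudan \cite{KMS}.

\section{Measure concentration}\label{secMC}

Here we prove that (ii) implies (iii) in the three theorems. We use Gaussian concentration \cite[Theorem 5.5]{BLM}: if $V$ is a $t$-Lipschitz function of a standard Gaussian vector, then $\E e^{\lambda(V-\E V)}\leq e^{\lambda^2t^2/2}$ for all real $\lambda$. This applies to the maximum of finitely many centered jointly Gaussian variables of variance at most $t^2$. It has three standard consequences.
\begin{enumerate}
\item[(G1)] $\Prob(|V-\E V|>\lambda)\leq2\exp(-\lambda^2/2t^2)$ for $\lambda>0$.
\item[(G2)] If $V_1,\dots,V_N$ are such variables, then
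\[\E\max_iV_i\leq\max_i\E V_i+t\sqrt{2\log N}.\]
\item[(G3)] Two subsets of $\mathbb R^d$ with Gaussian measure at least $\delta$ are at distance at most $2\sqrt{2\log(1/\delta)}$.
\end{enumerate}

Let $(Z_n)_{n\in\Z}$ be a stationary centered real Gaussian process, realized on $\mathbb R^{\Z}$ with the shift $T$. Put
\[
\Delta(n)=\|Z_n-Z_0\|_2,\qquad w(B)=\E\max_{n\in B}Z_n.
\]
The function $\Delta$ is even and subadditive, and $w$ is translation invariant.

\begin{lemma}\label{lemObstruction}
Suppose $\Delta(1)>0$ and $K>0$. Suppose that for all large $k$ we have finite nonempty sets $B_k,E_k\subseteq\Z$ with $0\in E_k$, and numbers $t_k>0$, such that
\[
\Delta\leq t_k\text{ on }B_k+E_k,\qquad w(B_k+E_k)\leq w(B_k)+K,
\]
and $\sum_k\exp(-K/t_k^2)<\infty$. If all but finitely many elements of $S$ lie in $\bigcup_kE_k$, then $S$ is not measure expanding.
\end{lemma}

\begin{proof}
Put $\lambda=\sqrt{2K}$. Let $\Omega$ be the event that
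\[
\bigl|\max_{n\in B}Z_n-Z_0-w(B)\bigr|\leq\lambda
\]
for both $B=B_k$ and $B=B_k+E_k$, and for all $k\geq k_1$. By (G1), $\Prob(\Omega)\to1$ as $k_1\to\infty$. If $k\geq k_1$, $s\in E_k$, and $x,T^sx\in\Omega$, then
\begin{align*}
Z_s(x)+w(B_k)-\lambda&\leq\max_{n\in s+B_k}Z_n(x)\leq\max_{n\in B_k+E_k}Z_n(x)\\
&\leq Z_0(x)+w(B_k)+K+\lambda.
\end{align*}
Thus $Z_s(x)\leq Z_0(x)+K+2\lambda$.

The variables $Z_0+Z_1$ and $Z_0-Z_1$ are independent, and the second is nondegenerate. So for large $k_1$ the set
\[
D=\Omega\cap T^{-1}\Omega\cap\{Z_0>K+2\lambda,\ Z_1<0\}
\]
has positive measure. If $y$ and $T^{s+1}y$ both lay in $D$, with $s$ as above, then $x=Ty$ would violate the last inequality. Hence $S'+1$ is not a set of recurrence for some cofinite $S'\subseteq S$. Now apply Lemma \ref{lemCofinite}.
\end{proof}

We write $E^{(r)}$ for the $r$-fold sumset of $E$, with $E^{(0)}=\{0\}$. In each proof below we assume that (ii) holds and (iii) fails, and we contradict Lemma \ref{lemObstruction}. The index $k$ is large, and $C_0$ does not depend on it.

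\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)} in Theorem \ref{thmMain}]
Take the process with covariance $\mu(D\cap T^nD)$. Then $\Delta(n)^2=\mu(D\triangle T^nD)$, so $\Delta^2$ is itself subadditive. The series \eqref{eqSeries} converges for some $C$, and so does the series with $b_k:=\max(a_k,1/k)$ in place of $a_k$. In particular $b_k\to0$. Let
\[
E=E_k=\{0\}\cup\{s\in S\cup(-S):\exp2^k\leq|s|<\exp2^{k+1}\}.
\]
On $E$ we have $\Delta^2\leq C_0b_k2^{-k/2}$. Put $R=\lceil b_k2^{k/2}\rceil\leq2b_k2^{k/2}$. Then $\Delta^2\leq t_k^2:=2C_0b_k^2$ on $E^{(R)}$. The size of the elements of $E$ gives $\log|E^{(R)}|\leq2^{k+2}$, so by (G2),
\[
w(E^{(R)})\leq t_k\sqrt{2^{k+3}}\leq4\sqrt{C_0}\,R.
\]
Since $w(E^{(0)})=0$, some $0\leq r<R$ has $w(E^{(r+1)})\leq w(E^{(r)})+4\sqrt{C_0}$. Lemma \ref{lemObstruction} applies with $B_k=E^{(r)}$ and $K=\max(4\sqrt{C_0},2C_0C)$.
\end{proof}

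\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)} in Theorem \ref{thmFourier}]
Take the process with covariance $\operatorname{Re}\hat\sigma(n)$, so that $\Delta(n)^2=\int|e(n\theta)-1|^2\,d\sigma$. Define $E=E_k$ as above. On $E$ we have $\Delta\leq\varepsilon:=C_0\sqrt{k2^{-k}}$. Let $I=\lceil k/10\rceil$. Since $\log|E^{(5^I)}|\leq2^{k+2}$, there is an $r=5^i$ with $0\leq i<I$ such that
\[
\log\bigl(|E^{(5r)}|/|E^{(r)}|\bigr)\leq40\cdot2^k/k.
\]
Note that $r\leq2^{k/4}$. Following Ruzsa's covering argument, choose a maximal $Y\subseteq E^{(4r)}$ for which the sets $y+E^{(r)}$, $y\in Y$, are disjoint. Then $|Y|\leq|E^{(5r)}|/|E^{(r)}|$ and $E^{(4r)}\subseteq Y+E^{(2r)}$. For $y\in Y$, the maximum of $Z_n-Z_0$ over $n\in y+E^{(2r)}$ has mean $w(E^{(2r)})$, and $\Delta\leq6r\varepsilon$ on this set. By (G2),
\[
w(E^{(4r)})-w(E^{(2r)})\leq6r\varepsilon\sqrt{80\cdot2^k/k}\leq54C_0r.
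\]
So some $r'\in[2r,4r)$ has $w(E^{(r'+1)})\leq w(E^{(r')})+27C_0$. Lemma \ref{lemObstruction} applies with $B_k=E^{(r')}$, $t_k=4C_0\sqrt k\,2^{-k/4}$, and $K=27C_0$.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)} in Theorem \ref{thmIndex}]
Take the process with covariance $\langle g\circ T^n,g\rangle$. Lemma \ref{lemObstruction} applies with $E_k=\{0,s_k\}$, $B_k=\{0\}$, $t_k^2=C_0/\log k$, and $K=2C_0$.
\end{proof}

\section{Hamming balls and trigonometric polynomials}\label{secPoly}

In this section $C$ denotes absolute constants.

\subsection{A criterion for recurrence}
Let $F$ be a finite subset of $\Z^d$ or of $(\Z/N\Z)^d$, and regard the dual group as a subgroup of $\T^d$. We call $F$ \emph{$\beta$-positive} if there is a function $P(\xi)=\sum_{f\in F}c_fe(f\cdot\xi)$ on the dual group such that $|P(0)-1|\leq\beta$ and every value of $P$ is within $\beta$ of the interval $[0,1]$. We call $P$ a \emph{witness}, and $\sum|c_f|$ its \emph{weight}. A homomorphism $\Z^d\to\Z$ preserves $\beta$-positivity and does not increase the weight.

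\begin{lemma}\label{lemPositive}
Let $0<\beta\leq\frac12$.
\begin{enumerate}
\item[(a)] A $\beta$-positive subset of $\Z$ is a set of $\beta$-recurrence.
\item[(b)] If $F_i\subseteq\Z$ is $\beta_i$-positive and $\sum_i\beta_i\leq\beta/2$, then the sumset $\sum_iF_i$ is $\beta$-positive.
\item[(c)] If $F\subseteq(\Z/N\Z)^d$ is $\beta$-positive, then
\[
\{x\in\Z^d:x\bmod N\in F,\ |x|_\infty\leq8dN^{d+1}/\beta\}
\]
is $2\beta$-positive, with no increase in weight.
\item[(d)] If $F\subseteq\Z\cap[-N,N]$ is $\beta$-positive with weight $A$, where $N\geq1$, then $F$ has a $2\beta$-positive subset of size at most $C(A/\beta)^2\log(2NA/\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The spectral measure $\nu$ of $1_D$ has total mass $\mu(D)$, and $\nu(\{0\})\geq\mu(D)^2$. If $\mu(D)>\beta$, then
\[
\operatorname{Re}\sum_fc_f\,\mu(D\cap T^fD)=\operatorname{Re}\int P\,d\nu\geq\mu(D)^2-\beta\mu(D)>0.
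\]

(b) Multiply the witnesses, and use $\prod(1+\beta_i)-1\leq2\sum\beta_i$.

(c) Extend the witness $P$ to $\T^d$ by taking its frequencies in $\{0,\dots,N-1\}^d$. As $|P|\leq2$ on the dual group, its weight is at most $2N^d$. So if $\xi'$ is a point of the dual group nearest to $\xi$, then $|P(\xi)-P(\xi')|\leq4\pi N^d\sum_i\|N\xi_i\|$. Put
\[
J=\lceil2\pi dN^d/\beta\rceil,\qquad K(t)=\Bigl|\frac1J\sum_{j=0}^{J-1}e(jt)\Bigr|^2.
\]
The kernel $K$ has weight $1$ and satisfies $0\leq K\leq K(0)=1$ and $\|t\|K(t)\leq1/(2J)$. Hence $P(\xi)\prod_iK(N\xi_i)$ is within $\beta$ of $P(\xi')\prod_iK(N\xi_i)$, and it is the required witness.

(d) Choose $f$ with probability $|c_f|/A$, and let $P'$ be the average of $J$ independent copies of $A(c_f/|c_f|)e(f\xi)$. Then $\E P'=P$, and both polynomials have derivative at most $2\pi NA$. Apply Hoeffding's inequality at $O(NA/\beta)$ equally spaced points. For $J$ of the stated size, we get $\|P'-P\|_\infty\leq\beta$ with positive probability.
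\end{proof}

\begin{lemma}\label{lemCheb}
Let $0<\beta\leq\frac12$.
\begin{enumerate}
\item[(a)] For $0<\gamma\leq1$ there is a real polynomial $q$ of degree $r\leq C\gamma^{-1/2}\log(1/\beta)$ with $q(1)=1$, $|q|\leq\beta$ on $[-1,1-\gamma]$, and $0\leq q\leq1$ on $[1-\gamma,1]$. The absolute values of its coefficients sum to at most $5^r$.
\item[(b)] For an integer $d\geq\log(1/\beta)$ there is a real polynomial $p$ of degree at most $C\sqrt{d\log(1/\beta)}$ with $p(0)=1$ and $|p(j)|\leq\beta$ for $j=1,\dots,d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf T_r$ denote the Chebyshev polynomial of degree $r$.

(a) Take $q(x)=\mathsf T_r(x+\gamma)/\mathsf T_r(1+\gamma)$, and use $\mathsf T_r(1+\gamma)\geq\frac12(1+\sqrt\gamma)^r$. The bound on the coefficients follows from $\mathsf T_{r+1}(y)=2y\mathsf T_r(y)-\mathsf T_{r-1}(y)$.

(b) Let $\ell=\lceil\log(1/\beta)\rceil\leq d$. For $1\leq i\leq\ell$, put $r_i=\lceil2\sqrt{d/i}\rceil$ and $\lambda_i=(1-\cos(\pi/2r_i))/i\leq1/d$. Then $\mathsf T_{r_i}(1-\lambda_ix)$ equals $1$ at $0$, vanishes at $i$, and is bounded by $1$ on $[0,d]$. Let $p$ be the product of these $\ell$ polynomials and $q(1-x/d)$, where $q$ comes from (a) with $\gamma=\ell/d$. Its degree is $O(\sqrt{d\ell})$.
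\end{proof}

\subsection{Digit expansions}\label{secDigits}
Let $H\geq2$, and let $Q>1$ satisfy $Q\equiv1\pmod H$. Put $N=Q^d$ and $b=(N-1)/H$. For $x\in\Z^d$ write $[x]=\sum_{i=0}^{d-1}x_iQ^i$. Let $\vartheta=Q^{-j}$, with $j$ uniform on $\{1,\dots,d\}$. If $f\equiv b+[x]\pmod N$, then
\[
fQ^{-j}-\frac1H\equiv-\frac{Q^{-j}}H+\sum_{i<j}x_iQ^{i-j}\pmod1.
\]
Young's convolution inequality therefore gives
\begin{equation}\label{eqDigits}
\bigl(\E\|f\vartheta-1/H\|^p\bigr)^{1/p}\leq\frac{|x|_p+1}{d^{1/p}(Q-1)},\qquad p=1,2.
\end{equation}

\begin{lemma}\label{lemDigits}
Let $H\geq2$, $0<\beta\leq\frac12$, $d\geq\log(2/\beta)$, and $N=(H+1)^d$. There are a $\beta$-positive set $F\subseteq\Z\cap[-N^6,N^6]$ and a rational random variable $\vartheta$ with denominator $N$ such that, for all $f\in F$,
\[
\E\|f\vartheta-1/H\|\leq\frac C{\sqrt d}\min\Bigl(\sqrt{\log(1/\beta)},\ \frac1{\beta\sqrt H}\Bigr).
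\]
\end{lemma}

\begin{proof}
Use the notation above with $Q=H+1$, so that $b=\sum_{i<d}Q^i$. We show that $\{b+[x]:|x|_1\leq R\}$ is $\beta/2$-positive in $\Z/N\Z$, first with $R=CH\sqrt{d\log(1/\beta)}$ and then with $R=C\beta^{-1}\sqrt{Hd}$. The lemma then follows from \eqref{eqDigits} and Lemma \ref{lemPositive} (c), since $16N^2/\beta\leq N^6$.

For the first bound, let $\Pi_i$ be the operator on $\ell^2(\Z/N\Z)$ that averages over the $i$th digit in base $Q$. These are commuting orthogonal projections. So $\Lambda=\sum_i(I-\Pi_i)$ has spectrum in $\{0,\dots,d\}$, and its kernel consists of the constants. Take $p$ from Lemma \ref{lemCheb} (b), with $\beta/2$ in place of $\beta$. In operator norm, $p(\Lambda)$ is within $\beta/2$ of the projection onto the constants. Its $(y,z)$ entry vanishes unless $y$ and $z$ differ in at most $\deg p$ digits, and in that case $y-z=[x]$ with $|x|_1\leq H\deg p$. Averaging the conjugates of $p(\Lambda)$ by all translations gives a convolution operator with the same norm estimate and with kernel supported on such $[x]$. Its multiplier $P_0$ satisfies $|P_0(\xi)-1_{\xi=0}|\leq\beta/2$, so $e(b\xi)P_0(\xi)$ is a witness.

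For the second bound, let $u(\xi)=\frac1d\sum_{i<d}\cos(2\pi Q^i\xi)$. Take $q$ from Lemma \ref{lemCheb} (a), with $\gamma=\beta/(8Hd)$ and with $\beta/2$ in place of $\beta$. Its degree is at most $C\beta^{-1}\sqrt{Hd}$. We claim that $e(b\xi)q(u(\xi))$ is a witness. It suffices to show that $|e(b\xi)-1|\leq\beta/2$ whenever $u(\xi)>1-\gamma$.

Let $y_i\in[-\frac12,\frac12]$ represent $Q^i\xi$ modulo $1$, so $y_d=0$. The numbers $k_i=Qy_i-y_{i+1}$, $0\leq i<d$, are integers. Hence
\[
H\sum_i|y_i|\leq\sum_i|k_i|\leq\sum_ik_i^2\leq(Q+1)^2\sum_iy_i^2\leq4H^2\sum_iy_i^2.
\]
Also $8\sum_iy_i^2\leq d(1-u(\xi))<d\gamma$. Thus $\|b\xi\|\leq\sum_i|y_i|\leq\beta/16$, which proves the claim.
\end{proof}

The gain of $H^{-1/2}$ lets us add up the binary digits of a small real number. In the next lemma it is essential that $G$ does not depend on $\alpha$.

\begin{lemma}\label{lemCorrection}
Fix $H\geq2$. Let $\beta>0$ be sufficiently small in terms of $H$, and let $n\geq\beta^{-8}$. There are an integer $N\in[e^n/2,e^n]$ and a set $G\subseteq\Z\cap[-N,N]$ of $\beta$-recurrence with the following property. For each real $\alpha$ within $\beta^8$ of a multiple of $1/H$, there is a rational random variable $\vartheta\in[0,1)$ with denominator $N$ such that
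\[
\E\|g\vartheta-\alpha\|\leq\frac{C_H}{\sqrt n}\Bigl(\beta+1_{\|\alpha\|>\beta^8}\sqrt{\log(1/\beta)}\Bigr)\quad\text{for all }g\in G,
\]
where $C_H$ depends only on $H$.
\end{lemma}

\begin{proof}
Put $i_0=\lfloor\log_2\beta^{-8}\rfloor$ and $I=\{0\}\cup\{i_0,\dots,\lceil\log_2n\rceil\}$. Define
\begin{align*}
H_0&=H,&\beta_0&=\beta/4,&d_0&=\lfloor n/(24\log(H+1))\rfloor,\\
H_i&=2^i,&\beta_i&=\beta/i^2,&d_i&=\lfloor n/i^3\rfloor\qquad(i\in I,\ i\neq0).
\end{align*}
As $\beta$ is small, $\sum_i\beta_i\leq\beta/2$ and $d_i\geq\sqrt n\geq\log(2/\beta_i)$. Let $F_i$ and $\vartheta_i$ come from Lemma \ref{lemDigits} with these parameters. The number $N_i=(H_i+1)^{6d_i}$ bounds the elements of $F_i$ and is a denominator for $\vartheta_i$. With indices ranging over $I$, put
\[
M_i=\prod_{j<i}N_j^2,\qquad M=\prod_jN_j^2,\qquad G=\sum_iM_iF_i.
\]
By Lemma \ref{lemPositive}, $G$ is a set of $\beta$-recurrence. It lies in $[-M,M]$, and $\log M\leq n/2+12n\sum_{i\geq i_0}i^{-2}\leq n$. Let $N$ be the largest multiple of $M$ not exceeding $e^n$.

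Given $\alpha$, a binary expansion provides integers $u_i$ with
\[
\alpha\equiv\sum_{i\in I}u_i/H_i+O(1/n)\pmod1,
\]
where $|u_0|\leq H$, $|u_i|\leq1$ for $i\neq0$, and $u_0=0$ if $\|\alpha\|\leq\beta^8$. Take the $\vartheta_i$ to be independent, and let $\vartheta=\{\sum_i\{u_i\vartheta_i\}/M_i\}$, where braces denote fractional parts.

Let $g=\sum_jM_jf_j\in G$. In $g/M_i$, the terms with $j>i$ are multiples of $N_i$, and the terms with $j<i$ sum to at most $2/\min_jN_j\leq2\cdot3^{-\sqrt n}$ in absolute value. Hence $g\vartheta\equiv\sum_iu_if_i\vartheta_i+O(1/n)$ modulo $1$. Using the first bound of Lemma \ref{lemDigits} for $i=0$ and the second for $i\neq0$, we get
\[
\E\|g\vartheta-\alpha\|\leq C|u_0|\sqrt{\frac{\log(1/\beta)}{d_0}}+\frac C{\beta\sqrt n}\sum_{i\geq i_0}i^{7/2}2^{-i/2}+\frac Cn.
\]
The sum is $O(2^{-i_0/4})=O(\beta^2)$, and $1/n\leq\beta/\sqrt n$.
\end{proof}

\section{Proof of Proposition \ref{propBlocks}}\label{secProofBlocks}

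Fix $H$ and $\kappa$. In this section implied constants may depend on $H$ and $\kappa$, and $d$ is large in terms of them. We begin with a block that has few elements.

\begin{lemma}\label{lemSmall}
There is a $C_1=C_1(H,\kappa)>0$ such that for all large $d$ there are an $(H,\kappa/2)$-block $(F,(\theta_c))$ and an integer $N_0\leq\exp(C_1d^2)$ with the following properties.
\begin{enumerate}
\item[(i)] $|F|\leq\exp(C_1\sqrt d)$.
\item[(ii)] Every $\theta_c$ has denominator $N_0$, and $|f|+1/\kappa\leq N_0$ for $f\in F$.
\item[(iii)] For all $f$ and $c$, the variable $(f+c)\theta_c$ is always within $2^{-d}$ of a multiple of $1/H$, and $\Prob(\|(f+c)\theta_c\|>2^{-d})\leq C_1/\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q$ from Lemma \ref{lemCheb} (a) with $\beta=\kappa/8$ and $\gamma=1/(dH^2)$. Its degree is $r=O(\sqrt d)$. On the dual of $(\Z/H\Z)^d$, the function $u(\xi)=\frac1d\sum_i\cos(2\pi\xi_i)$ is at most $1-\gamma$ except at $0$. So $e(\xi_1+\dots+\xi_d)\,q(u(\xi))$ witnesses that the Hamming ball of radius $r$ around $(1,\dots,1)$ is $\kappa/8$-positive, with weight at most $5^r$. By Lemma \ref{lemPositive} (c), we obtain a $\kappa/4$-positive set of vectors $x\in\Z^d$, each having $|x|_\infty\leq e^{O(d)}$ and all but $r$ coordinates congruent to $1$ modulo $H$.

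Let $R=H^{Jd}$, with $J$ a large integer depending only on $H$ and $\kappa$. Map this set to $\Z$ by $x\mapsto f=\sum_{i=1}^dx_iR^{i+1}$. By Lemma \ref{lemPositive} (d), the image has a $\kappa/2$-positive subset $F$ of size $\exp(O(\sqrt d))$. Put $N_0=R^{d+2}$ and
\[
\theta_c=\frac1H-\frac c{HR^{j+1}},\qquad j\text{ uniform on }\{1,\dots,d\}.
\]
Then (i) and (ii) hold, and modulo $1$,
\[
(f+c)\theta_c\equiv\frac{c(1-x_j)}H-\frac cH\sum_{i<j}x_iR^{i-j}-\frac{c^2}{HR^{j+1}}.
\]
For large $J$ the last two terms total at most $2^{-d}$ in absolute value. The first is an integer with probability at least $1-r/d$. This proves (iii).
\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
Take the block of Lemma \ref{lemSmall}, keep the $\theta_c$ with $|c|\leq1/\kappa$, and replace $F$ by
\[
F'=F+2N_0\{1,\dots,J\},\qquad J=\lceil2|F|/\kappa\rceil.
\]
The set $2N_0\{1,\dots,J\}$ is a set of $1/J$-recurrence by the pigeonhole principle. So Lemma \ref{lemCompose} shows that $F'$ is a set of $\kappa$-recurrence. We have $\min F'>1/\kappa$ and $|F'|+1/\kappa\leq\exp(3C_1\sqrt d)$. Adding multiples of $N_0$ does not change the errors, so $\Err_1=O(1/\sqrt d)$ on $F'$.

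For large $n$, take $d=\lfloor(\log n/(3C_1))^2\rfloor$. Then $|F'|+1/\kappa\leq n$ and $\Err_1=O(1/\log n)$. It remains to choose $n$ with $\rho(n)\log n$ large.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Use the notation of Section \ref{secDigits} with $Q=Hd+1$. Put $C_2=3\sqrt{2\log(1/\kappa)}+1$ and
\[
F_0=\{f:|f|<N,\ f\equiv b+[x]\ (\mathrm{mod}\ N)\text{ for some $x$ with }|x|_2\leq C_2Q\}.
\]
We claim that $F_0$ is a set of $\kappa$-recurrence. Let $\mu(D)>\kappa$. There is a point $y$ for which $A=\{0\leq n<N:T^ny\in D\}$ has at least $\kappa N$ elements, and which lies in none of the sets $T^{-n}D\cap T^{-n'}D$ that are null. Regard $A$ and $A+b$, reduced modulo $N$, as sets of digit vectors in $\{0,\dots,Q-1\}^d$. Pull them back to $\mathbb R^d$ under $z\mapsto(\lfloor Q\Phi(z_i)\rfloor)_i$, where $\Phi$ is the standard normal distribution function. Both preimages have Gaussian measure at least $\kappa$. By (G3), and since $\Phi$ is $1$-Lipschitz, the two sets contain digit vectors whose difference $x$ satisfies
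\[
|x|_2\leq3Q\sqrt{2\log(1/\kappa)}+\sqrt d\leq C_2Q.
\]
So some $n,n'\in A$ have $n-n'\in F_0$, which proves the claim.

By \eqref{eqDigits}, $\E\|f\vartheta-1/H\|^2=O(1/d)$ for $f\in F_0$. Put $M=HN$, $F=MF_0$, and $\theta_c=1/H-c\vartheta/M$. Then
\[
(Mf+c)\theta_c\equiv-c(f\vartheta-1/H)-c^2\vartheta/M\pmod1,
\]
so we have an $(H,\kappa)$-block with $\Err_2=O(1/d)$.

For large $n$, take $d=\lfloor\log n/(3\log\log n)\rfloor$. Every $f\in F$ then has $|f|+1/\kappa\leq2HN^2\leq n$, and $\Err_2=O(\log\log n/\log n)$. Choose $n$ with $\rho(n)\log n/\log\log n$ large.
\end{proof}

For part (a), we assign a separate scale to each element of the block in Lemma \ref{lemSmall}, and we cancel that element's error by Lemma \ref{lemCorrection}. The cancellation is expensive only on an event of probability $O(d^{-1/2})$, while $\log(1/\beta)$ is of order $\sqrt d$. The net gain is a factor $d^{-1/4}$, at the price of $\exp(C_1\sqrt d)$ scales. This is the source of the triple logarithm in Corollary \ref{corCritical}.

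\begin{proof}[Proof of part \textup{(a)}]
Take the block of Lemma \ref{lemSmall}. Write its elements as $f_1,\dots,f_L$ and its random variables as $\theta_c^0$. Put $\beta=\frac\kappa2\exp(-C_1\sqrt d)$. Let $d\leq k_1<\dots<k_L$ be integers, to be chosen at the end; no implied constant will depend on them. Put $n_l=2^{k_l-3}$, so that $n_l\geq\beta^{-8}$. Let $N_l$ and $G_l$ come from Lemma \ref{lemCorrection} with $n=n_l$, and define
\[
M_l=N_0N_1^2\cdots N_{l-1}^2N_l,\qquad F=\bigcup_{l=1}^L(f_l+M_lG_l).
\]
Since $\beta\leq\kappa/(2L)$, Lemma \ref{lemCompose} shows that $F$ is a set of $\kappa$-recurrence. As $n_1+\dots+n_l\leq2n_l$, each $f\in f_l+M_lG_l$ satisfies
\begin{equation}\label{eqSize}
|f|+1/\kappa\leq2M_lN_l\leq2N_0\exp(4n_l)\leq\exp2^{k_l}.
\end{equation}

Fix $|c|\leq1/\kappa$. Starting from $\theta^0=\theta_c^0$, define successively
\[
\alpha_l=-(f_l+c)\theta^{l-1},\qquad\theta^l=\theta^{l-1}+\vartheta_l/M_l.
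\]
Here, conditionally on all earlier choices, $\vartheta_l$ has the law that Lemma \ref{lemCorrection} provides for $G_l$ and $\alpha=\alpha_l$. To see that the lemma applies, note that $|\theta^{l-1}-\theta^0|\leq2/M_1$. So $\alpha_l$ is within $2/N_1$ of $-(f_l+c)\theta^0$, and $2^{-d}+2/N_1\leq\beta^8$ for large $d$. By Lemma \ref{lemSmall} (iii), $\alpha_l$ is always within $\beta^8$ of a multiple of $1/H$, and
\begin{equation}\label{eqRare}
\Prob(\|\alpha_l\|>\beta^8)\leq C_1/\sqrt d.
\end{equation}
Put $\theta_c=\theta^L$. This variable is rational, and $|\theta_c-1/H|\leq\kappa/2+2/M_1\leq\kappa$. So we have an $(H,\kappa)$-block.

Let $f=f_l+M_lg$ with $g\in G_l$. The variable $\theta^{l-1}$ has denominator $M_l$, so
\[
(f+c)\theta^l\equiv g\vartheta_l-\alpha_l+(f_l+c)\vartheta_l/M_l\pmod1.
\]
The last term is at most $N_0/M_l\leq1/N_l$ in absolute value. If $l<L$, then \eqref{eqSize} also gives
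\[
|f+c|\,|\theta^L-\theta^l|\leq2M_lN_l\cdot2/M_{l+1}=4/N_{l+1}\leq4/N_l.
\]
Lemma \ref{lemCorrection} and \eqref{eqRare} now yield
\begin{equation}\label{eqGain}
\Err_1(f)\leq\frac{C_H}{\sqrt{n_l}}\Bigl(\beta+\frac{C_1}{\sqrt d}\sqrt{\log(1/\beta)}\Bigr)+\frac5{N_l}\leq\kappa C_3\,d^{-1/4}2^{-k_l/2},
\end{equation}
where $C_3$ depends only on $H$ and $\kappa$.

Recall that $\rho(\exp2^k)=a_k2^{-k/2}$. By \eqref{eqSize} and \eqref{eqGain}, we are done if $d$ and the $k_l$ can be chosen with $a_{k_l}\geq C_3d^{-1/4}$ for every $l$. Let
\[
\nu(d)=\#\{k\geq1:a_k\geq C_3d^{-1/4}\}.
\]
If no such choice exists, then $\nu(d)\leq\exp(C_1\sqrt d)+d$ for all large $d$. Group the indices $k$ according to the least $d\geq1$ for which they are counted by $\nu(d)$. With $C=2C_1C_3^2$, this gives
\[
\sum_k\exp(-C/a_k^2)\leq\sum_{d\geq1}\nu(d)\exp(-2C_1\sqrt{d-1})<\infty,
\]
contrary to \eqref{eqSeries}.
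\end{proof}

\section{Sets of recurrence}\label{secRec}

We have used three standard facts. A dilate of a set of $\delta$-recurrence is a set of $\delta$-recurrence, as one sees by passing to a power of $T$. A finite set not containing $0$ is not a set of recurrence, as a finite rotation shows. If a union of two sets is a set of recurrence then so is one of them, as a product system shows.

\begin{lemma}[cf.\ \cite{Gr}]\label{lemCofinite}
Let $S$ be measure expanding. Then every cofinite subset of $S$ is measure expanding. If $\|s\alpha\|\to0$ as $|s|\to\infty$ in $S$, then $\alpha\in\Z$.
\end{lemma}

\begin{proof}
Let $F$ be finite, $m\in\Z$, and $\mu(D)>0$. By Poincar\'e recurrence there is an $n\notin F+m$ such that $D'=D\cap T^nD$ has positive measure. The set $F+m-n$ is not a set of recurrence, so $(S\setminus F)+m-n$ is one. Hence $\mu(D'\cap T^{s+m-n}D')>0$ for some $s\in S\setminus F$, and then $\mu(D\cap T^{s+m}D)>0$.

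For the second statement, suppose $\|\alpha\|=3\varepsilon>0$. The set $S'=\{s\in S:\|s\alpha\|<\varepsilon\}$ is cofinite in $S$. Under rotation by $\alpha$, an arc of length $\varepsilon$ does not return to itself at any time in $S'+1$. This contradicts the first statement.
\end{proof}

\begin{lemma}\label{lemCompose}
If $\{f_1,\dots,f_L\}$ is a set of $\delta$-recurrence and $G_1,\dots,G_L$ are sets of $(\delta/L)$-recurrence, then $\bigcup_l(f_l+G_l)$ is a set of $2\delta$-recurrence.
\end{lemma}

\begin{proof}
Let $\mu(D)>2\delta$, and put $D_l=D\cap T^{f_l}D$. The set $D\setminus\bigcup_lD_l$ does not return to itself at any $f_l$, so its measure is at most $\delta$. Hence $\mu(D_l)>\delta/L$ for some $l$. Choose $g\in G_l$ with $\mu(D_l\cap T^gD_l)>0$. Then $\mu(D\cap T^{f_l+g}D)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ack} E.~M. Ackelsberg, \emph{Rigidity, weak mixing, and recurrence in abelian groups}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:2110.01802.

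\bibitem{ARV} S.~Arora, S.~Rao, and U.~Vazirani, \emph{Expander flows, geometric embeddings and graph partitioning}, J. ACM \textbf{56} (2009).

\bibitem{BGM} C.~Badea, S.~Grivaux, and \'E.~Matheron, \emph{Rigidity sequences, Kazhdan sets and group topologies on the integers}, J. Anal. Math. \textbf{143} (2021).

\bibitem{BJLR} V.~Bergelson, A.~del Junco, M.~Lema\'nczyk, and J.~Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems \textbf{34} (2014); arXiv:1103.0905.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{BS} J.~Bruck and R.~Smolensky, \emph{Polynomial threshold functions, $AC^0$ functions, and spectral norms}, SIAM J. Comput. \textbf{21} (1992).

\bibitem{BCWZ} H.~Buhrman, R.~Cleve, R.~de Wolf, and C.~Zalka, \emph{Bounds for small-error and zero-error quantum algorithms}, Proc. 40th FOCS, 1999.

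\bibitem{Cherry} C.~Cherry, \emph{Rigid-recurrent sequences for actions of finite exponent groups}, arXiv:2407.00276.

\bibitem{CFS} I.~P. Cornfeld, S.~V. Fomin, and Ya.~G. Sinai, \emph{Ergodic theory}, Springer, 1982.

\bibitem{Far} S.~Farhangi, \emph{Sharp $s$-nice recurrence without the van der Corput property}, arXiv:2611.28496.

\bibitem{FaKa} B.~Fayad and A.~Kanigowski, \emph{Rigidity times for a weakly mixing dynamical system which are not rigidity times for any irrational rotation}, Ergodic Theory Dynam. Systems \textbf{35} (2015).

\bibitem{Forrest} A.~H. Forrest, \emph{The construction of a set of recurrence which is not a set of strong recurrence}, Israel J. Math. \textbf{76} (1991).

\bibitem{Gr} J.~T. Griesmer, \emph{Recurrence, rigidity, and popular differences}, Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1509.03901.

\bibitem{GrSep} J.~T. Griesmer, \emph{Separating measurable recurrence from strong recurrence via rigidity sequences}, arXiv:1808.05609.

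\bibitem{Grivaux} S.~Grivaux, \emph{Non-recurrence sets for weakly mixing linear dynamical systems}, Ergodic Theory Dynam. Systems \textbf{34} (2014); arXiv:1202.3114.

\bibitem{KLS} J.~Kahn, N.~Linial, and A.~Samorodnitsky, \emph{Inclusion-exclusion: exact and approximate}, Combinatorica \textbf{16} (1996).

\bibitem{KMF} T.~Kamae and M.~Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. \textbf{31} (1978).

\bibitem{KMS} D.~Karger, R.~Motwani, and M.~Sudan, \emph{Approximate graph coloring by semidefinite programming}, J. ACM \textbf{45} (1998).

\bibitem{KS} A.~B. Katok and A.~M. Stepin, \emph{Approximations in ergodic theory}, Russian Math. Surveys \textbf{22} (1967).

\bibitem{KSZ} I.~Kousek, V.~Saavedra-Araya, and R.~Zelada, \emph{Rigidity sequences with dense orbits}, arXiv:2612.15459.

\bibitem{Lee} J.~R. Lee, \emph{On distance scales, embeddings, and efficient relaxations of the cut cone}, Proc. 16th SODA, 2005.

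\bibitem{NS} N.~Nisan and M.~Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity \textbf{4} (1994).

\bibitem{Roth} T.~Rothvoss, \emph{Lecture notes on the ARV algorithm for sparsest cut}, arXiv:1607.00854.

\bibitem{Sher} A.~A. Sherstov, \emph{Algorithmic polynomials}, arXiv:1801.04607.

\end{thebibliography}

\end{document}
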